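# Completeness of the SO(4) and Yangian Symmetries of the One-Dimensional Hubbard Model

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine all multilocal symmetries of the one-dimensional Hubbard model for every real coupling $U\neq0$. A multilocal operator is built from iterated sums of local densities, of arbitrary depth, range and period. On the periodic chain, we prove that every such operator commuting with the Hamiltonian is a polynomial in the $SO(4)$ generators, the length, and the expansion coefficients of the transfer matrix at its regular point and at two points at infinity. This is a converse to the $SO(4)$ invariance of the transfer matrix. On the infinite lattice, the multilocal symmetries are generated by the Yangian ${\rm Y}(so(4))$ and the local conserved currents, apart from the length and terms at the ends. We also prove that every local conserved current commutes with the full ${\rm Y}(so(4))$, as conjectured by Shiroishi, Ujino and Wadati.

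## §1. Introduction

The one-dimensional (1D) Hubbard model,

$$H=-\sum_{x}\sum_{s=\uparrow,\downarrow}(c^\dagger_{xs}c_{x+1s}+c^\dagger_{x+1s}c_{xs})+U\sum_x\left(n_{x\uparrow}-\tfrac12\right)\left(n_{x\downarrow}-\tfrac12\right),\tag{1.1}$$

was solved by Lieb and Wu [1]. We assume throughout that $U$ is real and nonzero. On the infinite lattice, and on a ring with an even number $N$ of sites, $H$ commutes with the spin-$su(2)$ and the charge-$su(2)$, whose densities are

$$\mathbf S_x=\tfrac12c_x^\dagger\boldsymbol\sigma c_x,\qquad \eta^+_x=(\eta_x^-)^\dagger=(-1)^xc^\dagger_{x\uparrow}c^\dagger_{x\downarrow},\qquad \eta^z_x=\tfrac12(n_{x\uparrow}+n_{x\downarrow}-1).$$

Together they generate $SO(4)$ [2]. The partial particle-hole transformation $c_{x\downarrow}\to(-1)^xc^\dagger_{x\downarrow}$ exchanges the two algebras and reverses the sign of $U$.

Shastry [3] and Olmedilla et al. [4] embedded $H$ in a commuting family of transfer matrices $t(\theta)$. The expansion of $\ln t(\theta)$ at $\theta=0$ gives commuting local currents $I^{(1)}\propto H,I^{(2)},\dots$. Each $I^{(n)}$ is translation invariant, and its longest terms extend over exactly $n+1$ sites [3,5,6]. Göhmann and Murakami [7] found the $so(4)$ invariance of the fermionic transfer matrix, and Shiroishi, Ujino and Wadati [8] established its invariance under the group $SO(4)$.

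On the infinite lattice there are also nonlocal symmetries. Uglov and Korepin [9] found the generators

$$\mathbf J_S=\sum_{x<y}\mathbf S_x\times\mathbf S_y-\frac{\rm i}{U}\sum_x\mathbf K_x,\qquad \mathbf K_x=\tfrac12(c^\dagger_x\boldsymbol\sigma c_{x+1}-c^\dagger_{x+1}\boldsymbol\sigma c_x),\tag{1.2}$$

written here in our conventions, and their particle-hole partners $\mathbf J_\eta$. These extend $so(4)$ to the Yangian ${\rm Y}(so(4))$, and the authors asked whether this symmetry is complete. Murakami and Göhmann [10] constructed conserved operators commuting with one of the two $su(2)$ Yangians, and de Leeuw and Regelskis [11] recovered the generators from the symmetry of the $R$-matrix. In [8] the full Yangian invariance of $I^{(n)}$ was checked for $n\le4$ and conjectured for all $n$.

The strongest converse known to us is due to Fukai [12]: every *local* conserved quantity is a linear combination of the $I^{(n)}$, the $so(4)$ generators and a constant. It does not cover operators such as (1.2), or even products of two currents.

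Our purpose is to classify the symmetries among all iterated sums of local densities. The definitions are given in §2 and §5. The results are the following.

**(A)** On the infinite lattice, the algebra of multilocal symmetries is generated by $\mathbf S,\boldsymbol\eta,\mathbf J_S,\mathbf J_\eta$, the $I^{(n)}$, the length, and the local operators at the two ends.

**(B)** For every $n$, the current $I^{(n)}$ commutes with both $\mathbf J_S$ and $\mathbf J_\eta$ on the infinite lattice.

**(C)** On the ring, a multilocal operator commutes with $H$ if and only if it commutes with $t(\theta)$ for all $\theta$. These operators form the algebra

$$U(so(4))\otimes\mathbb C\big[N,\ I^{(n)}\ (n\ge1),\ t_S^{(k)},\,t_\eta^{(k)}\ (k\ge3)\big],\tag{1.3}$$

where $t_S^{(k)}$ and $t_\eta^{(k)}$ are expansion coefficients of the transfer matrix at two points with $\theta\to{\rm i}\infty$.

In §2 we reduce the problem to one about words in local densities, in analogy with Chen's theory of iterated integrals [13]. In §3 we find the constraints on words of length one, two and three. In §4 we show that these constraints control words of every length, and obtain (A) and (B). The ring is treated in §5, and §6 contains some consequences. Elementary properties of iterated sums are proved in the Appendix.

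## §2. Multilocal Operators for the 1D Hubbard Model

We introduce Clifford generators by

$${\rm i}^xc_{x\uparrow}=\tfrac12(\gamma^1_x+{\rm i}\gamma^2_x),\qquad {\rm i}^xc_{x\downarrow}=\tfrac12(\gamma^3_x+{\rm i}\gamma^4_x),\qquad\gamma^5_x=\gamma^1_x\gamma^2_x\gamma^3_x\gamma^4_x .$$

They differ from those of [8] by site-dependent signs and rotations. The Hamiltonian becomes

$$H=\frac{\rm i}2\sum_x\gamma^a_x\gamma^a_{x+1}-\frac U4\sum_x\gamma^5_x,\tag{2.1}$$

with $a$ summed from 1 to 4. The group $SO(4)$ rotates the index $a$, and the particle-hole transformation is $\gamma^4\to-\gamma^4$.

Let $\mathcal A$ be the algebra of local operators, fermionic ones included. It has a basis of monomials in distinct $\gamma$'s. We call an element *traceless* if it has no constant term. Fix any even period $p$, let $\tau$ be the shift by $p$ sites, and write

$$a(j)=\tau^ja,\qquad\nabla=\tau-1,\qquad\delta=[H,\,\cdot\,].$$

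For $a_i\in\mathcal A$ we define the iterated sum

$$[a_1|\cdots|a_k]=\sum_{l\le j_1<\dots<j_k<r}a_1(j_1)\cdots a_k(j_k).\tag{2.2}$$

This extends the notation for bilocal operators in [14]. A *multilocal operator* is a finite linear combination of the expressions $b(l)[a_1|\cdots|a_k]b'(r)$, where $b,b'\in\mathcal A$ and $k\ge0$. It is a family of operators labelled by the end points $l,r$. Families that agree for all large $r-l$ are identified.

We call a multilocal operator a **symmetry** if it belongs to a finite family $X_1,\dots,X_n$ of multilocal operators such that each $\delta X_i$ is a sum of terms $b(l)X_jb'(r)$. This is the usual requirement of conservation up to end terms, in a weak form. Since $b$ and $b'$ may be scalars, it also admits eigenoperators, $[H,X]=\lambda X$, and boost operators.

Let $\mathcal D$ be spanned by the unit $e=1$ and the monomials whose leftmost site lies in $\{1,\dots,p\}$. Then $\mathcal A=\mathcal D\oplus\nabla\mathcal A$. We identify $a\in\mathcal D$ with the formal sum $\sum_ja(j)$. Note that $[e]=r-l$ is the length.

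Let $\mathcal W=\bigoplus_k\mathcal D^{\otimes k}$ be the space of *words*, and extend (2.2) linearly to $[w]$ for $w\in\mathcal W$. For a linear form $\varphi$ on $\mathcal D$, the *contraction* $\iota^L_\varphi$ removes the first letter $a$ of a word and multiplies by $\varphi(a)$. The contraction $\iota^R_\varphi$ does the same to the last letter. For a finite-dimensional $W\subset\mathcal W$, let $V(W)$ be the smallest space containing $W$ that is stable under contractions and fermion parity. It is finite-dimensional.

Summation of a difference gives

$$[\cdots|a|\nabla c|a'|\cdots]=[\cdots|a|c\,a'|\cdots]-[\cdots|a\,\tau c|a'|\cdots].\tag{2.3}$$

If $\nabla c$ is the first letter, the second term is replaced by $-c(l)[a'|\cdots]$. If it is the last letter, the first term is replaced by $[\cdots|a]c(r)$.

Multilocal operators have the following properties. The first three are proved in the Appendix.

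**(1) Normal form.** The map $b\otimes w\otimes b'\mapsto b(l)[w]b'(r)$ identifies $\mathcal A\otimes\mathcal W\otimes\mathcal A$ with the space of multilocal operators. The greatest word length occurring in $X$ is its *depth*, and the part of that length is its *symbol*. A symbol $1\otimes\xi\otimes1$ is written $\xi$.

**(2) Reordering.** For $w$ and $b$ of definite parity, the graded commutator of $[w]$ and $b(l)$ is a sum of terms $b'(l)[w']$, with $w'\in V(w)$ shorter than $w$. The same holds at the right end.

**(3) Products.** Multilocal operators form an algebra, and the depth is subadditive. Suppose that the symbol of $X$ is a combination $\xi$ of words in even letters. Then the symbols of both $XX'$ and $X'X$ are the shuffle product of $\xi$ with the symbol of $X'$.

**(4) Equation of motion.** Define $m_n\in\mathcal D$ and traceless $A_n\in\mathcal A$ recursively by

$$m_1(a)+\nabla A_1(a)=\delta a,$$

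$$(m_{n+1}+\nabla A_{n+1})(a_1,\dots,a_{n+1})=A_n(a_1,\dots,a_n)\,a_{n+1}-a_1\,\tau A_n(a_2,\dots,a_{n+1}).$$

Let $Dw$ be the sum of all words obtained by replacing a block of $n\ge1$ consecutive letters of $w$ by $m_n$ of that block. Applying (2.3) repeatedly to $w=a_1\otimes\cdots\otimes a_k$, we obtain

$$\begin{aligned}\delta[w]=[Dw]&-\sum_nA_n(a_1,\dots,a_n)(l)\,[a_{n+1}|\cdots|a_k]\\&+\sum_n[a_1|\cdots|a_{k-n}]\,A_n(a_{k-n+1},\dots,a_k)(r).\end{aligned}\tag{2.4}$$

We now remove the end operators from the problem. Put

$$\mathcal Z=\{w\in\mathcal W:\ w,Dw,D^2w,\dots\text{ span a finite-dimensional space}\}.$$

The difference $\iota^L_\varphi Dw-D\iota^L_\varphi w$ is obtained by contracting the first $n$ letters of $w$ with $\varphi\circ m_n$ and summing over $n$. It therefore lies in $V(w)$, and the same is true for $\iota^R_\varphi$. It follows that

$$DW\subset V(W)\quad\Longrightarrow\quad DV(W)\subset V(W)\subset\mathcal Z.\tag{2.5}$$

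In particular $\mathcal Z$ is stable under contractions. It is also stable under $D$ and $SO(4)$.

By (2.4), a basis of a $D$-stable space $V(W)$ gives a closed family. Conversely, take a closed family in normal form, and let $W$ be spanned by its coefficients in $\mathcal W$. Then $\delta X_i$ lies in $\mathcal A\otimes V(W)\otimes\mathcal A$, and (2.4) forces $DW\subset V(W)$. Thus

$$\{\text{symmetries}\}=\mathcal A\otimes\mathcal Z\otimes\mathcal A.\tag{2.6}$$

The symmetries form an algebra. Indeed, if $V$ and $V'$ are finite-dimensional and stable under $D$, contractions and parity, property (2) shows that the products $[v][v']$ of basis elements form a closed family.

Let $\mathcal G_k$ be the space of length-$k$ parts of the elements of $\mathcal Z$ of depth at most $k$. Then $\mathcal G=\bigoplus_k\mathcal G_k$ is stable under contractions and $SO(4)$. Our task is to compute it.

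## §3. Symmetries of Depth One, Two and Three

Let $\mathcal C_S$ and $\mathcal C_\eta$ be spanned by the components of $\mathbf S$ and $\boldsymbol\eta$, and let $\mathcal C_0$ be spanned by $e$ and the $I^{(n)}$. Put $\mathcal C=\mathcal C_0\oplus\mathcal C_S\oplus\mathcal C_\eta\subset\mathcal D$.

### Depth one

We show that

$$\mathcal G_1=\mathcal C.\tag{3.1}$$

On $\mathcal D$, the map $D$ is the commutator of $H$ with a periodic local sum. It is hermitian for the scalar product in which the monomials are orthonormal. So it suffices to solve $[H,Q]=\lambda Q$ for a traceless periodic local sum $Q$. The case $\lambda=0$ is Fukai's theorem [12]. We need every $\lambda$, and give a direct argument that examines the longest terms, as in [12,15].

The hopping term acts on monomials as ${\rm i}\sum_x(\gamma^a_{x-1}-\gamma^a_{x+1})\,\partial/\partial\gamma^a_x$. The interaction multiplies by $-\frac U2\gamma^5_x$ at each site $x$ of odd degree, exchanging the degrees one and three. Let $\mathsf R$ move one generator from the last site of a term to the next site on the right. Let $\mathsf L$ do the same at the first site, towards the left. On terms with given first and last sites, both maps are injective.

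Let $m$ be the largest distance between the first and last sites of a term of $Q$, and let $q_x$ collect the terms with ends $x,x+m$. Suppose $m\ge1$. The terms of the equation with ends $x,x+m+1$ give

$$\mathsf Rq_x=\mathsf Lq_{x+1}.$$

Hence $q_x$ has degree one at both ends. Then $\mathsf Lq_{x+1}$ has degree zero at $x+1$, and iteration shows that all interior sites of $q_x$ have degree zero. So $q_x=\kappa^{ab}\gamma^a_x\gamma^b_{x+m}$, with $\kappa\neq0$ independent of $x$.

Next consider the quadratic terms with ends $x,x+m$. They give $\lambda\kappa={\rm i}(\kappa'_{x+1}-\kappa'_x)$, where $\kappa'_x$ is the coefficient matrix of the quadratic terms of $Q$ with ends $x,x+m-1$. Summing over a period, we find $\lambda=0$.

Let $r_x$ be the quartic part of $Q$ with ends $x,x+m-1$, and put $\tilde\gamma^a=\gamma^5\gamma^a$. The quartic terms with ends $x,x+m$ give

$$\mathsf Rr_x-\mathsf Lr_{x+1}=\frac{{\rm i}U}2\kappa^{ab}(\tilde\gamma^a_x\gamma^b_{x+m}+\gamma^a_x\tilde\gamma^b_{x+m}).\tag{3.2}$$

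If $m=1$, then $r_x\propto\gamma^5_x$. The terms of degree three at $x$ show that $\kappa$ is a multiple of the unit matrix.

If $m\ge2$, those terms show that the part of $r_x$ of degree three at $x$ is $\frac{{\rm i}U}{2}\kappa^{ab}\tilde\gamma^a_x\gamma^b_{x+m-1}$. For $1\le s\le m-1$, let $\Theta_{x,s}^{c,de,b}$ be the coefficient of $\gamma^c_x\gamma^d_{x+s}\gamma^e_{x+s}\gamma^b_{x+m}$ in $\mathsf Lr_{x+1}$. By (3.2), it is also the coefficient in $\mathsf Rr_x$. We have three facts about it.

- For $s=1$ it is a nonzero multiple of $\sum_a\epsilon^{acde}\kappa^{ab}$.
- For $s<m-1$ we have $\Theta_{x-1,s+1}=\Theta_{x,s}$, since both come from the same terms of $r_x$.
- For $s=m-1$ it comes from terms of $r_x$ of degree three at the last site, so it is totally antisymmetric in $d,e,b$.

Thus $\sum_a\epsilon^{acde}\kappa^{ab}$ is totally antisymmetric in $d,e,b$. Setting $b=d$ removes the off-diagonal entries of $\kappa$. Exchanging $b$ and $d$ then makes its diagonal entries equal.

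In both cases the longest terms of $Q$ are fixed up to a factor. We may therefore subtract a multiple of $I^{(m)}$ and lower $m$.

It remains to treat $m=0$. The terms with ends $x,x+1$ exclude the on-site degrees three and four. They also make the quadratic part independent of $x$, so that it is an $so(4)$ generator. A linear part would produce uncancelled cubic terms through the interaction. This proves (3.1).

Contracting a symbol down to any one of its letters, we conclude that $\mathcal G_k\subset\mathcal C^{\otimes k}$. In particular all letters of a symbol are even, and $\mathcal G$ is an algebra under the shuffle product.

### Two-electron scattering

For the next two steps we test symmetries on states with few electrons. The use of the relation between nonlocal charges and scattering goes back to Lüscher [16].

We write a state with $x_1<x_2<\cdots$ as a vector in spin space, with the spins ordered by position. Energies are measured from the vacuum, so that $\varepsilon(k)=-2\cos k-U/2$. The two-electron Bethe function is [1]

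$$\psi_A=A\,{\rm e}^{{\rm i}(k_1x_1+k_2x_2)}-Y_{12}A\,{\rm e}^{{\rm i}(k_2x_1+k_1x_2)},\qquad A\in\mathbb C^2\otimes\mathbb C^2.\tag{3.3}$$

Here $Y_{12}$ equals 1 on the triplet, and on the singlet it equals

$$\rho_{12}=\frac{U+2{\rm i}(\sin k_1-\sin k_2)}{U-2{\rm i}(\sin k_1-\sin k_2)}.\tag{3.4}$$

The singlet part extends to $x_1=x_2$.

At fixed total momentum, the Schrödinger equation is a second-order recurrence in $x_2-x_1$. For generic momenta it has one solution for each of the four spin states. So *every solution with total momentum $k_1+k_2$ and energy $\varepsilon(k_1)+\varepsilon(k_2)$ is of the form* (3.3).

A local operator that conserves the electron number acts by its vacuum value when its support is empty. An iterated sum of such operators with vacuum value zero therefore has a limit as $l\to-\infty$, $r\to\infty$. The limit moves electrons by a bounded distance, so it acts on plane waves. In (2.4), end operators of this kind may be replaced by their vacuum values.

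### Depth two

We show that

$$\mathcal G_2={\rm Sym}^2\mathcal C\oplus\Lambda^2\mathcal C_S\oplus\Lambda^2\mathcal C_\eta.\tag{3.5}$$

Products of two local charges give the first summand. The others are the symbols of $\mathbf J_S$ and $\mathbf J_\eta$ [9]. That $\mathbf J_S$ is a symmetry can be checked from

$$\delta\mathbf S_x=\mathbf K_x-\mathbf K_{x-1},\qquad \mathbf K_x\times\mathbf S_{x+1}-\mathbf S_x\times\mathbf K_x={\rm i}\Big[\sum_yn_{y\uparrow}n_{y\downarrow},\mathbf K_x\Big],$$

and the fact that $\sum_x\mathbf K_x$ commutes with the hopping term.

If $\mathcal G_2$ were larger, it would meet the remaining summands of $\Lambda^2\mathcal C$ in a nonzero $SO(4)$ module with integer spins. This module would contain a vector of weight zero, that is, an element of

$$\Lambda^2(\mathcal C_0\oplus\mathbb CS^z\oplus\mathbb C\eta^z)=\Lambda^2(\mathbb Ce\oplus\mathcal C').$$

Here $\mathcal C'$ is spanned by $S^z$, the electron number, and the $I^{(n)}$ with their vacuum values subtracted. On one electron with momentum $k$ and spin $s=\pm1$, an element $q\in\mathcal C'$ acts by a function $q(k,s)$. For the listed elements this function is $s/2$, $1$, and a trigonometric polynomial in $k$ of degree exactly $n$. Hence $q(k,s)$ determines $q$, and $q(k,+)-q(k,-)$ is constant.

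After adding a symmetric tensor, it suffices to show the following: if $e\otimes\omega+\xi\in\mathcal G_2$, with $\omega\in\mathcal C'$ and $\xi\in\Lambda^2\mathcal C'$, then $\omega=\xi=0$.

Choose an element of $\mathcal Z$ of weight zero with this symbol. Subtract its vacuum value, and drop the conserved term $-l\sum_j\omega(j)$. Then take the limit on few-electron states and average over translations by one site. After rescaling $\omega$, we obtain

$$\hat X=\sum_xx\,\omega_x+\sum_{x<y}\xi_{xy}+\sum_xa_x ,$$

with translation-invariant densities. The image under $D$ of the chosen element lies in $\mathcal Z$ and has depth at most one. So (2.4) and (3.1) give $[H,\hat X]=c$ for some $c\in\mathcal C'$.

On one electron, $\hat X$ multiplies ${\rm e}^{{\rm i}kx}$ by $x\,\omega(k,s)+a(k,s)$, for some function $a(k,s)=a_0(k)+s\,a_1(k)$. It follows that

$$c(k,s)=-{\rm i}\varepsilon'(k)\,\omega(k,s).$$

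The spin-dependent parts of $c$ and $\omega$ are constant, whereas $\varepsilon'$ is not. Thus $c$ and $\omega$ are independent of $s$.

On two electrons, put $\partial_\omega=\omega(k_1)\partial_{k_1}+\omega(k_2)\partial_{k_2}$ and $E=\varepsilon(k_1)+\varepsilon(k_2)$. Since $c$ is a local charge, it acts on $\psi_A$ by $c(k_1)+c(k_2)=-{\rm i}\partial_\omega E$. Also $(H-E)\partial_\omega\psi_A=(\partial_\omega E)\psi_A$. Hence

$$\Psi=\hat X\psi_A+{\rm i}\,\partial_\omega\psi_A$$

solves $H\Psi=E\Psi$. Under a translation, its two terms acquire opposite multiples of $\psi_A$ besides the common phase. So $\Psi$ has total momentum $k_1+k_2$ and is of the form (3.3). Comparing the amplitudes at large separation, we find

$$Y_{12}F(k_1,k_2)=F(k_2,k_1)Y_{12}+{\rm i}\,\partial_\omega Y_{12},\tag{3.6}$$

where $F$ is the diagonal spin matrix

$$F(k_1,k_2)=a(k_1,s_1)+a(k_2,s_2)+\xi(k_1,s_1;k_2,s_2).$$

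For parallel spins, (3.6) and the antisymmetry of $\xi$ give $\xi(k_1,s;k_2,s)=0$. Write $\xi=\xi_0+q\wedge S^z$, where $\xi_0$ and $q$ do not involve $S^z$. The two values of $s$ show that $\xi_0=0$ and that $q(k)$ is constant. Therefore $\xi=\beta(s_1-s_2)$ for some constant $\beta$.

The singlet-singlet element of (3.6) now reads $\partial_\omega\rho_{12}=0$. This says that $\omega(k)\cos k$ is constant. It vanishes at $k=\pi/2$, so $\omega=0$.

With $d=a_1(k_1)-a_1(k_2)$, the two singlet-triplet elements are

$$\rho_{12}(2\beta+d)=2\beta-d,\qquad 2\beta+d=\rho_{12}(2\beta-d).$$

Since $\rho_{12}^2\ne1$ for generic momenta, $\beta=0$. This proves (3.5).

### Depth three

Use the basis $S^+,S^z,S^-$ of $\mathcal C_S$, and denote the coefficients of a symbol by subscripts. We show that every $\xi\in\mathcal G_3$ satisfies

$$\xi_{++z}-2\xi_{+z+}+\xi_{z++}=0.\tag{3.7}$$

We may assume that $\xi$ has spin weight 2 and is a charge singlet. Each of its words then contains $S^+$ twice, together with $S^z$ or a letter $q\in\mathcal C_0$. By (3.5) and contraction, the coefficient does not depend on the position of $q$. Those words can thus be removed by subtracting the symbol of $[q](S^+)^2$.

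The symbols of $(S^+)^2S^z$ and $S^+J_S^+$ have $(\xi_{++z},\xi_{+z+},\xi_{z++})$ proportional to $(1,1,1)$ and $(1,0,-1)$. Both satisfy (3.7). So it is enough to exclude an element

$$w=S^+\otimes S^z\otimes S^++w_2+w_1\in\mathcal Z$$

of spin weight 2 that is a charge singlet, where $w_k$ has length $k$.

Contract $w$ on either side with a form vanishing on $\mathcal C_S$. By (3.1), the result lies in $\mathcal C$ up to a constant. Since $S^+\otimes S^+$ is the only word of weight 2 in $\mathcal C\otimes\mathcal C$, we get

$$w_2\in\mathcal C_S\otimes\mathcal D+\mathcal D\otimes\mathcal C_S .$$

Consequently every letter of $w$ conserves the electron number. Each letter is $S^z$ or has nonzero spin weight, so it annihilates the vacuum.

Again take the limit on few-electron states and average over translations. One letter of each word of $w_2$ is already invariant under translation by one site. The result is therefore

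$$\hat X=\sum_{x_1<x_2<x_3}S^+_{x_1}S^z_{x_2}S^+_{x_3}+(\text{bilocal and local sums of translation-invariant densities}).$$

By (3.1), every element of $\mathcal Z$ of weight 2 and depth at most two is a multiple of $(S^+)^2$. Thus (2.4) gives $[H,\hat X]=\mu(S^+)^2$ for some constant $\mu$.

Apply $\hat X$ to the Slater determinant $\psi$ of three down-spin electrons with generic momenta. When the electrons are far apart,

$$\hat X\psi=\sum_{\pi\in S_3}{\rm sgn}(\pi)\,f(k_{\pi1},k_{\pi2},k_{\pi3})\,{\rm e}^{{\rm i}\sum_ik_{\pi i}x_i},$$

$$f(k_1,k_2,k_3)=g_{23}\,|{\downarrow\uparrow\uparrow}\rangle+\left(g_{13}-\tfrac12\right)|{\uparrow\downarrow\uparrow}\rangle+g_{12}\,|{\uparrow\uparrow\downarrow}\rangle .$$

Here $g_{ij}=g(k_i,k_j)$ comes from the bilocal terms, each of which raises two of the spins. The local terms do not contribute in this region. There $(H-E)\hat X\psi=0$, while $(S^+)^2\psi\ne0$. Hence $\mu=0$, and $\hat X\psi$ solves the Schrödinger equation everywhere.

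When the third electron is far from the other two, $\hat X\psi$ is a sum of three terms proportional to ${\rm e}^{{\rm i}k_mx_3}$. Their coefficients solve the two-electron equation at definite total momentum, and so have the form (3.3). The same holds when the first electron is far away. We obtain

$$f(k_2,k_1,k_3)=Y_{12}f(k_1,k_2,k_3),\qquad f(k_1,k_3,k_2)=Y_{23}f(k_1,k_2,k_3).$$

The $|{\uparrow\uparrow\downarrow}\rangle$ component of the first relation says that $g$ is symmetric. The singlet components give

$$g_{13}-g_{23}+\tfrac12=\rho_{12}\left(g_{23}-g_{13}+\tfrac12\right),\qquad g_{12}-g_{13}-\tfrac12=\rho_{23}\left(g_{13}-g_{12}-\tfrac12\right).$$

By (3.4), these are

$$g_{13}-g_{23}=\frac{\rm i}U(\sin k_1-\sin k_2),\qquad g_{12}-g_{13}=-\frac{\rm i}U(\sin k_2-\sin k_3).$$

A symmetric function cannot satisfy both, because the signs are opposite. This proves (3.7). The particle-hole transformation gives the same relation for the letters $\eta^+,\eta^z$.

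## §4. Y(so(4)) Symmetry on the Infinite Lattice

We now pass from depth three to arbitrary depth.

Let $\mathcal F$ be the free associative algebra on generators $y_\alpha$ dual to a basis $q_\alpha$ of $\mathcal C$ adapted to its three summands. Words in $\mathcal C$ are linear forms on $\mathcal F$. Since $\mathcal G$ is stable under both kinds of contraction, its annihilator is a two-sided ideal of $\mathcal F$.

By (3.5), this ideal contains every commutator $[y_\alpha,y_\beta]$, except when both generators are of spin type or both are of charge type. By (3.7) and $SO(4)$ invariance, it also contains the five-dimensional module generated by $[y_+,[y_+,y_z]]$, for each type.

We use the following case of the theorem of Garland and Lepowsky [17]. For the graded Lie algebra $\mathfrak n=z\,sl_2[z]$, the homology $H_1(\mathfrak n)$ is the adjoint module in degree one, and $H_2(\mathfrak n)$ is the five-dimensional irreducible module in degree three. For a positively graded Lie algebra, these spaces are the minimal generators and the minimal relations. The cubic part of the free Lie algebra on $sl_2$ decomposes as $\mathbf3\oplus\mathbf5$. Hence our cubic relations are exactly the defining relations of $\mathfrak n$.

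The elements of $\mathcal G$ are therefore linear forms on $U(\mathfrak g)$, where

$$\mathfrak g=\mathfrak a\oplus\mathfrak n\oplus\mathfrak n$$

and $\mathfrak a$ is abelian, with generators dual to $e$ and the $I^{(n)}$. Equivalently, they are polynomial functions on $\exp\mathfrak g$, and the shuffle product is the product of functions.

The group $\exp\mathfrak n$ consists of the matrices $G\in SL_2(\mathbb C[[z]])$ with $G(0)=1$. For the spin factor, its matrix coordinates are the words

$$G_S(z)=\sum_{k\ge0}z^k\sigma^{a_1}\cdots\sigma^{a_k}\;S^{a_1}\otimes\cdots\otimes S^{a_k}=G^0_S(z)+\mathbf G_S(z)\cdot\boldsymbol\sigma .\tag{4.1}$$

We define $G_\eta$ in the same way, and write $G^{(k)}$ for the coefficient of $z^k$. The relation $(G^0)^2-\mathbf G\cdot\mathbf G=1$ determines $G^0$, and the $\mathbf G^{(k)}$ are free coordinates. We arrive at the upper bound

$$\mathcal G\subset\mathbb C\big[e,\ I^{(n)},\ \mathbf G_S^{(k)},\ \mathbf G_\eta^{(k)}\big]_{n,k\ge1}.\tag{4.2}$$

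Let $\mathcal Y$ be the algebra generated by $[e]$, the $I^{(n)}$, $\mathbf S,\boldsymbol\eta,\mathbf J_S$ and $\mathbf J_\eta$. Its elements are symmetries. We check that its symbols fill the right side of (4.2). The symbols of $\mathbf S$ and ${\rm i}\mathbf J_S$ are $\mathbf G_S^{(1)}$ and $\mathbf G_S^{(2)}$.

For higher $k$, consider the auxiliary matrix

$$T(u)=\prod_x\left(1+\frac{\boldsymbol\sigma\cdot\mathbf S_x}u\right)=\sum_kT^{(k)}u^{-k},$$

with $x$ increasing from left to right. The symbol of $T^{(k)}$ is $G_S^{(k)}$. The matrix $T(u)$ satisfies the standard Yang-Baxter relation with $R(u)=u+P$, where $P$ is the permutation. One coefficient of that relation is

$$[T_1^{(2)},T_2^{(k)}]-[T_1^{(1)},T_2^{(k+1)}]=T_2^{(k)}T_1^{(1)}P-PT_1^{(1)}T_2^{(k)}.\tag{4.3}$$

Suppose that $G_S^{(1)},\dots,G_S^{(k)}$ are symbols of elements of $\mathcal Y$. By property (3), the depth-$(k+1)$ part of the first commutator in (4.3) depends only on the symbols of its two factors. We may thus replace those factors by elements of $\mathcal Y$, and likewise on the right side.

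The second commutator is an infinitesimal spin rotation of $T^{(k+1)}$, from which its vector part can be read off. So $\mathbf G_S^{(k+1)}$ is a symbol of an element of $\mathcal Y$. The scalar part follows from $\det G_S=1$. The same induction applies to $G_\eta$.

Thus (4.2) is an equality. Given $w\in\mathcal Z$, we can subtract from $[w]$ an element of $\mathcal Y$ with the same symbol and lower the depth. Together with (2.6), this establishes **(A)**.

We turn to the higher currents. The derivation $\delta_n=[I^{(n)},\,\cdot\,]$ commutes with $\delta$. Hence a closed family, together with its image under $\delta_n$, is again closed. Formula (2.4) holds for $\delta_n$ as well. Since $I^{(n)}$ is $SO(4)$ invariant [8], it gives

$$\delta_nJ^a_S=[c^a]+(\text{end terms}),\qquad c^a\in\mathcal D .$$

By (2.6) and (3.1), $c^a$ belongs to $\mathcal C$. It is a spin vector, so $c^a=\nu S^a$ for some constant $\nu$.

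Evaluate this equation on one electron. The end operators are spin vectors, and their vacuum values vanish. The operator $J^a_S$ acts as $(2/U)\sin k\;S^a$, which commutes with $I^{(n)}$. Therefore $\nu=0$.

Only the end terms remain, and they contain no monomial supported far from both ends. On the infinite lattice we thus have $[I^{(n)},\mathbf J_S]=0$, coefficient by coefficient.

The particle-hole transformation maps $\mathcal C_0$ at coupling $U$ onto $\mathcal C_0$ at coupling $-U$, because $\mathcal C_0$ is the singlet part of $\mathcal G_1$. So $[I^{(n)},\mathbf J_\eta]=0$ also. This is **(B)**.

## §5. Multilocal Commutant of the Transfer Matrix

Take $N=pM$ and identify $c_{x+N}=c_x$. A multilocal operator on the ring is a linear combination of terms $b(0)[a_1|\cdots|a_k]$ with $l=0$, $r=M$. It is regarded as a sequence in $M$, for large $M$. The operator $b(0)$ sits at the cut, and translation invariance is not assumed. Properties (1)–(4) hold with a single factor $\mathcal A$ at the cut (see Appendix).

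Suppose that $X=\sum_ib_i(0)[w_i]$ commutes with $H$, where the $b_i$ are linearly independent. Let $W$ be spanned by the $w_i$. Equation (2.4) and property (2) give $DW\subset V(W)$. So every $w_i$ belongs to $\mathcal Z$, by (2.5).

Let $k$ be the depth of $X$. The maps $m_1$ vanish on all letters of the symbols, so the depth-$k$ part of $\delta X=0$ says that the cut operators in the symbol commute with $H$. A local operator commuting with $H$ is a scalar, because $\mathsf R$ is injective on its rightmost terms. The symbol of $X$ is therefore $1\otimes\xi$ with $\xi\in\mathcal G_k$.

Next take the depth-$(k-1)$ part of $\delta X=0$, and keep only the traceless cut operators. We obtain

$$\sum_\alpha A_1(q_\alpha)\otimes(\iota^R_\alpha-\iota^L_\alpha)\xi\ \in\ \delta\mathcal A\otimes\mathcal W,\tag{5.1}$$

where $\iota_\alpha$ is the contraction with $y_\alpha$.

If $q\in\mathcal C$ and $A_1(q)=\delta b$, then $\delta(q-\nabla b)=0$. So $q-\nabla b$ is a scalar, and $q\in\mathbb Ce$. The currents $A_1(q_\alpha)$ with $q_\alpha\ne e$ are thus independent modulo $\delta\mathcal A$. It follows from (5.1) that $\iota^L_\alpha\xi=\iota^R_\alpha\xi$ for those $\alpha$. The same equality holds for $e$, whose dual generator is central in $\mathfrak g$. In other words, *$\xi$ is invariant under conjugation in $\exp\mathfrak g$*.

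We determine the invariants of one factor $\exp\mathfrak n$. Put $\mathbf v=\mathbf G^{(1)}$ and $\mathbf G\cdot\mathbf G=\sum_{k\geq2}\chi_kz^k$. The vector $\mathbf v$ and the $\chi_k$ are invariant.

Conjugation by $\exp(z^{k-1}\mathbf n\cdot\boldsymbol\sigma)$ shifts $\mathbf G^{(k)}$ by a nonzero multiple of $\mathbf n\times\mathbf v$, and fixes the lower coefficients. If $\mathbf v\cdot\mathbf v\ne0$, we can therefore make the $\mathbf G^{(k)}$ successively parallel to $\mathbf v$. They are then determined by $\mathbf v$ and the $\chi_k$. Every invariant polynomial consequently has the form

$$P(\mathbf v,\chi_3,\chi_4,\dots)/(\mathbf v\cdot\mathbf v)^m,$$

with $P$ a polynomial. Choose $m$ minimal.

Now $\chi_{k+1}$ equals $2\mathbf v\cdot\mathbf G^{(k)}$ plus terms in lower coefficients. So $\chi_3,\chi_4,\dots$ take arbitrary values whenever $\mathbf v\ne0$. If $m>0$, then $P$ vanishes on the cone $\mathbf v\cdot\mathbf v=0$ and is divisible by $\mathbf v\cdot\mathbf v$, contrary to minimality. Hence $m=0$. Using $(G^0)^2=1+\mathbf G\cdot\mathbf G$, we conclude that $\xi$ is a polynomial in the algebraically independent symbols

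$$e,\quad I^{(n)},\quad\mathbf S,\quad\boldsymbol\eta,\quad{\rm tr}\,G_S^{(k)},\quad{\rm tr}\,G_\eta^{(k)}\qquad(k\ge3).\tag{5.2}$$

It remains to produce the last two families from $t(\theta)={\rm str}\,\mathcal L_N(\theta)\cdots\mathcal L_1(\theta)$. The idea of expanding at infinite spectral parameter was used on the infinite interval in [10].

The fermionic $L$-operator [4,8] is a $4\times4$ matrix with two even blocks,

$${\rm e}^{h}\begin{pmatrix}-f_\uparrow f_\downarrow&{\rm i}c_\uparrow c_\downarrow\\-{\rm i}c^\dagger_\uparrow c^\dagger_\downarrow&-g_\uparrow g_\downarrow\end{pmatrix},\qquad{\rm e}^{-h}\begin{pmatrix}f_\uparrow g_\downarrow&c_\uparrow c^\dagger_\downarrow\\c^\dagger_\uparrow c_\downarrow&g_\uparrow f_\downarrow\end{pmatrix}.$$

Each of its other eight entries is, up to a phase, one $f_s$ or $g_s$ times one fermion operator. In terms of $z={\rm e}^{2{\rm i}\theta}$ and $\zeta_s=2n_s-1$,

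$$f_s=\frac{\rm i}{2\sqrt z}(1+z\zeta_s),\qquad g_s=\frac1{2\sqrt z}(1-z\zeta_s),\qquad\sinh2h=\frac{{\rm i}U}8(z^{-1}-z).$$

There are two branches at $z=0$, on which ${\rm e}^{-2h}$ and ${\rm e}^{2h}$ respectively are of order $z$. On them we set

$$t_\eta(z)=(4z{\rm e}^{-h})^Nt(\theta)=\sum_kt_\eta^{(k)}z^k,\qquad t_S(z)=(-4{\rm i}z{\rm e}^{h})^Nt(\theta)=\sum_kt_S^{(k)}z^k.\tag{5.3}$$

In each case the rescaled $L$-operator is a power series in $z$, and all entries outside one block are $O(z)$. Up to $O(z^2)$, that block is respectively

$$\sigma^z\left\{1+4z\begin{pmatrix}\eta^z&-{\rm i}c_\downarrow c_\uparrow\\{\rm i}c^\dagger_\uparrow c^\dagger_\downarrow&-\eta^z\end{pmatrix}\right\},\qquad1+4z\begin{pmatrix}S^z&{\rm i}S^-\\-{\rm i}S^+&-S^z\end{pmatrix}.\tag{5.4}$$

The coefficient of $z^k$ in (5.3) is a sum over the choices of at most $k$ sites at which the $L$-operator departs from its constant value at $z=0$. Positive powers of this constant matrix are periodic with period two. Each run of adjacent chosen sites therefore gives an even local operator, which depends on its position only modulo two. Hence the coefficient is a multilocal operator of depth at most $k$.

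Its depth-$k$ part comes from $k$ isolated insertions of the first-order term in (5.4). Moving the factors $\sigma^z$ through the product supplies the signs $(-1)^x$ in $\eta^\pm_x$. A constant diagonal conjugation removes the factors $\pm{\rm i}$.

The sites occur in reverse order, which replaces $G(4z)$ by $G(-4z)^{-1}$. Since ${\rm tr}\,G^{-1}={\rm tr}\,G$ in $SL_2$, the symbols of $t_S^{(k)}$ and $t_\eta^{(k)}$ for $k\ge3$ are nonzero multiples of ${\rm tr}\,G_S^{(k)}$ and ${\rm tr}\,G_\eta^{(k)}$.

Every symbol in (5.2) is now realized by an operator commuting with the whole family $t(\theta)$. For $\mathbf S$ and $\boldsymbol\eta$ this is the result of [7,8]. By subtracting polynomials in these operators, we lower the depth of $X$ until nothing is left. Thus $X$ belongs to the algebra they generate, and in particular commutes with $t(\theta)$.

Conversely, an operator commuting with $t(\theta)$ commutes with its logarithmic derivative $H$. All generators other than $\mathbf S$ and $\boldsymbol\eta$ are central. The independence of (5.2) excludes any relations beyond those of $U(so(4))$. This establishes **(C)**.

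## §6. Discussions

Among multilocal operators, the $SO(4)$ invariance of [8] accounts for the entire non-abelian symmetry of the periodic transfer matrix. On the infinite lattice, the completeness question of [9] has an affirmative answer in the same class. Both statements hold for every real $U\ne0$ and without a bound on depth, range or period.

The classification has three further consequences.

- The local currents and the $SO(4)$ generators do not generate all multilocal conserved quantities of the ring. The first new ones are $t_S^{(3)}$ and $t_\eta^{(3)}$. The leading term of the former is proportional to $\sum_{x_1<x_2<x_3}\mathbf S_{x_1}\cdot(\mathbf S_{x_2}\times\mathbf S_{x_3})$.
- There is no operator of the form $\sum_jj\,a(j)$ plus a local sum, with $a\in\mathcal D$ non-scalar, whose commutator with $H$ is a local charge. Its symbol $e\otimes a$ would violate (3.5). This extends the observation of [5] that the model has no boost operator.
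- There is no multilocal eigenoperator on the ring with a nonzero frequency. Such an operator would again have all its words in $\mathcal Z$, and the top-depth equation would make a cut operator satisfy $\delta b=\lambda b$. This forces $b$ to be a scalar and $\lambda=0$.

Our results do not concern operators outside the multilocal class. Densities with infinite tails, additional generators of the Yangian double suggested in [9], and degeneracies that occur only at particular lengths are not covered.

## Appendix: Normal Form and Products of Iterated Sums

*Property (1).* Decompose each letter according to $\mathcal A=\mathcal D\oplus\nabla\mathcal A$ and apply (2.3). Induction on the number of letters gives a normal form.

For uniqueness, suppose that a combination with greatest word length $k$ vanishes. Fix monomials $b,b'$ and nonconstant basis letters $u_1,\dots,u_m$. Consider the coefficient of

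$$b(l)\,u_1(j_1)\cdots u_m(j_m)\,b'(r)$$

when the gaps $n_0,\dots,n_m$ between the successive points $l,j_1,\dots,j_m,r$ are all large, of order $n$.

At least one summation variable must lie near each $j_i$. A contribution of order $n^{k-m}$ requires exactly one near each $j_i$, and the other $k-m$ variables must be isolated from one another and from the ends. The isolated letters must equal $e$, and the remaining ones must equal the $u_i$. The coefficient is therefore

$$\sum_{p_0+\dots+p_m=k-m}\xi_{p_0\dots p_m}\prod_{i=0}^m\frac{n_i^{p_i}}{p_i!}+O(n^{k-m-1}),$$

where $\xi_{p_0\dots p_m}$ is the coefficient of $b\otimes e^{p_0}u_1e^{p_1}\cdots u_me^{p_m}\otimes b'$. The ratios of the gaps can be varied freely, so all these coefficients vanish. On the ring the proof is the same, with $b'$ omitted.

*Property (2).* Display the end points as subscripts, and split the summation range at $l+R$:

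$$[w]_{l,r}=\sum[w']_{l,l+R}\,[w'']_{l+R,r}.$$

The sum runs over the ways of cutting the words of $w$ in two. The first factor is an end operator. The term $w''=w$ has coefficient one, and the other $w''$ are shorter elements of $V(w)$. Inverting this triangular relation gives

$$[w]_{l+R,r}=[w]_{l,r}+\sum b'(l)[w'']_{l,r},$$

again with shorter $w''\in V(w)$. For large $R$, the left side has zero graded commutator with $b(l)$. Induction on the length proves the claim.

The right end is treated in the same way. On the ring we split at both $R$ and $M-R$. The same induction then moves every operator at the cut to the left.

*Property (3).* Call a sum *spaced* if it has the form $b(l)[a_1|\cdots|a_k]b'(r)$ with additional fixed lower bounds on the gaps, including the gaps at the ends. Lowering one bound by one adds a spaced sum with one letter fewer, because two neighbours merge. So a spaced sum equals the corresponding iterated sum plus terms of lower depth.

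In a product of two multilocal operators, group the summation variables and the end points into clusters. Two points are linked when their distance is at most a fixed bound that exceeds all ranges. On the ring, distances are measured around the ring.

Operators in different clusters commute in the graded sense. Each cluster pattern therefore gives a spaced sum, with one letter for each cluster not attached to an end. The greatest number of letters occurs when every variable is isolated. These terms run over all interleavings of the two words. If one word has only even letters, no signs arise, and the result is the shuffle product in either order.
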